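\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\rv}[1]{\mathrm{#1}}
\newcommand{\rvv}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Hh}{{\mathsf{H}}}
\newcommand{\Tt}{{\mathsf{T}}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\nI}{\bar{I}}
\newcommand{\nh}{\bar{h}}
\newcommand{\nt}{n_{\mathrm{t}}}
\allowdisplaybreaks

\title{On the Gap to Capacity of Linear Precoding for Gaussian MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear precoding for the $K$-user Gaussian multiple-input multiple-output (MIMO) broadcast channel with private messages and perfect channel knowledge. Li, Yang, and Shamai showed that their linearly precoded rate-splitting (RS) scheme, which uses Gaussian codebooks, is within a constant gap of capacity for two users but not for three. They left open whether structured codebooks can restore a constant gap. We prove that they can, for every number of users and every channel matrix. First, we construct a linear precoder for $O(N^2\log N)$ independently coded pulse amplitude modulation streams, $N$ being the total number of receive antennas. It achieves the entire capacity region to within $4\log N+6$ bits per receive antenna, and no receiver decodes another user's data. Then, we determine the smallest worst-case gap that linearly precoded RS can attain with arbitrary codebooks, precoders, and decoders: it is $\log K$ bits per antenna, up to an additive absolute constant. More generally, the gap is $\log(K/d)+O(1)$ when the data of up to $d$ users may be encoded jointly.
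\end{abstract}

\section{Introduction}

Dirty paper coding (DPC)~\cite{Costa} achieves the capacity region of the Gaussian MIMO broadcast channel (BC)~\cite{CS,WSS}. It does so by making the codeword of each user depend on the codewords of the users encoded before it. Deployed systems mostly use a simpler architecture, linear precoding, in which streams are encoded separately, multiplied by beamforming vectors, and added. A basic question is whether the resulting rate loss is bounded over all channel matrices and all transmit powers~$P$. A scheme with this property is called \emph{constant-gap optimal}.

Li, Yang, and Shamai~\cite{LYS} examined this question for Gaussian codebooks. They showed that linear precoding alone fails with two users, and that rate splitting (RS) with a common stream repairs the two-user case. With three users, their RS scheme has an unbounded gap even though it uses every possible common stream. They suggested that lattice interference alignment might restore constant-gap optimality, and left the question open.

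Their three-user channel shows what has to be done. Its noiseless outputs are
\begin{equation*}
y_1=x_1,\qquad y_2=x_2,\qquad y_3=x_3+g(x_1+x_2),
\end{equation*}
with $1\ll g\ll\sqrt P$. Suppose that $g$ is an integer, and let $q$ be a multiple of $g$ of the order of $\sqrt P$. User~1 sends a $g$-ary integer symbol along $[q/g\ \ 0\ \ 0]^\Tt$ and a $(q/g)$-ary one along $[1\ \ 0\ \ {-g}]^\Tt$. Receiver~1 sees $q$ equally spaced points, whereas receiver~3 sees a multiple of $q$. User~2 does the same from its own antenna. Receiver~3 removes both interferers by reducing its output modulo $q$, which leaves room for a $q$-ary symbol from the third antenna. Using both real dimensions, every user obtains $\log P-O(1)$ bits.

In a general channel, every stream must be aligned at many receivers at once, and the gains are arbitrary complex numbers. In interference networks, such simultaneous alignment typically gives a constant gap only outside a set of bad channels~\cite{NM}. We show that the BC has no such exceptional set, and we determine the price of alignment. The contributions are the following.
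\begin{itemize}
\item Linearly precoded RS is constant-gap optimal for every $K$ and every antenna configuration (Proposition~\ref{prop:pam}). The transmitter multiplies independently coded pulse amplitude modulation (PAM) streams by a fixed matrix, with no modulo operation and no joint processing of messages. The number of streams is polynomial in the number of receive antennas and is bounded independently of~$P$.
\item With the best codebooks, the worst-case gap of linearly precoded RS is $\log K+O(1)$ bits per antenna. If groups of $d$ users may be encoded jointly, the worst-case gap $\gamma^*(K,d)$ satisfies
\begin{equation}
\log\frac Kd-50\ \le\ \gamma^*(K,d)\ \le\ \log\frac Kd+2 \label{eq:main}
\end{equation}
(Corollary~\ref{cor:main}). This covers the whole range from linear precoding ($d=1$) to DPC ($d=K$). The lower bound holds for all codebooks, block lengths, and decoders, and it allows common streams.
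\end{itemize}

The closest constant-gap result for general $K$ is due to He, Nazer, and Shamai~\cite{HNS}, who showed that integer-forcing precoding is within a constant gap of the \emph{sum} capacity; see also~\cite{HC,Silva}. Integer forcing mixes the messages of all users over a finite field before channel coding, so its input is not a sum of separately encoded signals. Tomlinson--Harashima precoding~\cite{Tom,HM} and scalar-lattice DPC~\cite{Sener} also encode the users jointly. For separately encoded discrete inputs with interference treated as noise, constant-gap results are known for the single-antenna BC~\cite{SH,SQ} and for the two-user interference channel~\cite{DTD,QHY}. We are not aware of an earlier constant-gap result for separate encoding on the general MIMO BC with $K\ge3$, nor of a matching converse.

Several of our tools are borrowed. Letting separate encoders each pre-cancel their own part of the interference modulo a common lattice is the idea behind the dirty multiple-access schemes of Philosof, Zamir, Erez, and Khisti~\cite{PZEK} and of Wang~\cite{Wang}. Our choice of beams follows Ruzsa's use of Minkowski's second theorem to find progressions in Bohr sets~\cite{Ruzsa}, combined with the subset-sum argument of Erd\H{o}s and R\'enyi~\cite{ER}. The converse splits entropy over scales, as is done in fractal geometry~\cite{Hochman}.

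Section~\ref{sec:model} defines the channel and the classes of codes. Section~\ref{sec:pam} constructs the PAM scheme, and Section~\ref{sec:gap} proves~\eqref{eq:main}. Section~\ref{sec:concl} concludes. Three lemmas are proved in the Appendix.

\section{System Model and Preliminaries}\label{sec:model}

\subsubsection*{Notation}
Random quantities are upright and deterministic ones are italic. Logarithms are binary, $[K]:=\{1,\ldots,K\}$, and $(x)^+:=\max\{x,0\}$. The Euclidean and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$, the $a$-th unit vector is $\bs e_a$, and $\Z[i]$ denotes the Gaussian integers. A \emph{unit triangular} matrix is lower triangular with ones on its diagonal.

\subsection{Channel model}
A transmitter with $\nt$ antennas sends independent uniform messages $\rv M_1,\ldots,\rv M_K$ over $n$ channel uses. Receiver $k$ wants $\rv M_k$ and observes
\begin{equation}
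\rvv Y_k[t]=\bs H_k\rvv X[t]+\rvv Z_k[t],\qquad t\in[n].
\end{equation}
The noises are independent and $\mathcal{CN}(0,\Id)$. The complex matrices $\bs H_k$ are fixed and known everywhere. The power constraint is $\frac1n\sum_t\E\|\rvv X[t]\|^2\le P$, with the expectation taken over the messages. We write
\begin{equation*}
r_k:=\operatorname{rank}\bs H_k,\qquad N:=\sum_k r_k\ge1 .
\end{equation*}
Thus $N$ is at most the total number of receive antennas.

\subsection{Capacity region}
For $\bs Q_k\succeq0$ with $\sum_k\operatorname{tr}\bs Q_k\le P$, let
\begin{align}
\bs\Sigma_k&:=\Id+\sum_{j>k}\bs H_k\bs Q_j\bs H_k^\Hh,\nonumber\\
R_k^{\mathrm{DPC}}&:=\log\det\bigl(\Id+\bs\Sigma_k^{-1}\bs H_k\bs Q_k\bs H_k^\Hh\bigr).\label{eq:dpc}
\end{align}
The capacity region $\mathcal C$ consists of the non-negative tuples dominated by a convex combination of the points~\eqref{eq:dpc}, taken over all covariances and all orderings of the users~\cite{WSS}.

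\subsection{Linearly precoded rate splitting}
Each message is split into independent uniform sub-messages, and the set of all sub-messages is partitioned into bundles $\rv W_\beta$. An arbitrary codebook maps each bundle to a \emph{stream} $\bs x_\beta(\rv W_\beta)\in\mathbb C^{\nt\times n}$. The transmitted block is
\begin{equation}
\rvv X=\sum_\beta \bs x_\beta(\rv W_\beta).\label{eq:sum}
\end{equation}
Any precoding matrix is absorbed in the codebook. The \emph{owners} of a stream are the users who have a sub-message in its bundle. A stream is \emph{private} if it has one owner. It is \emph{common} if each owner is required to decode the whole bundle.

A code has \emph{order} $d\in[K]$ if each of its streams either is common or has at most $d$ owners. The codes of order one are the linearly precoded RS schemes with unrestricted codebooks. They include the schemes of~\cite{LYS}, space-time precoding, and time sharing with power control. Every code has order~$K$.

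A much smaller class is formed by the \emph{PAM schemes}, in which
\begin{equation}
\rvv X[t]=\sum_i\bs f_i\,\rv S_i[t].\label{eq:pam}
\end{equation}
Here the beams $\bs f_i\in\mathbb C^{\nt}$ are fixed, and $\rv S_i[1],\ldots,\rv S_i[n]$ is a codeword that carries one private sub-message over an alphabet of equally spaced real points.

\subsection{Gap to capacity}
A class of codes achieves $\mathcal C$ \emph{to within $\gamma$ bits per antenna} if, for every $(R_k)_k\in\mathcal C$, the tuple $((R_k-r_k\gamma)^+)_k$ lies in the closure of the set of rates that the class achieves with vanishing error probability. We let $\gamma^*(K,d)$ be the infimum of the $\gamma\ge0$ for which the codes of order $d$ do so on every $K$-user channel at every power.

The map $R\mapsto(R-r_k\gamma)^+$ is convex and non-decreasing. With time sharing, it is therefore enough to approach the points~\eqref{eq:dpc}. We shall use the elementary inequality
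\begin{equation}
\Bigl(\log\frac sc\Bigr)^+\ge\log(1+s)-\log(1+c),\qquad s,c>0.\label{eq:elem}
\end{equation}

\section{Rate Splitting with Aligned Beams}\label{sec:pam}

In this section, we first write a DPC point as a triangular scalar channel. We then choose beams that are aligned at all unintended outputs of this channel, and bound the resulting rates.

\subsection{Triangular form}
The following reduction is standard; compare~\cite{Sener}.

\begin{lemma}\label{lem:tri}
Fix a point~\eqref{eq:dpc}. There exist an integer $N'\le N$, a partition of $[N']$ into sets $\Ic_k$ with $|\Ic_k|\le r_k$, numbers $\sigma_a>0$, receive filters $\bs w_a$, a matrix $\bs V\in\mathbb C^{\nt\times N'}$, and a unit triangular $\bs A\in\mathbb C^{N'\times N'}$ with the following properties. First,
\begin{equation}
R_k^{\mathrm{DPC}}=\sum_{a\in\Ic_k}\log(1+\sigma_a^2).\label{eq:sigma}
\end{equation}
Second, if $\rvv X=\bs V\rvv U$ with $\E[\rvv U\rvv U^\Hh]\preceq\Id$, then $\E\|\rvv X\|^2\le P$ and, for $a\in\Ic_k$,
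\begin{equation}
\bs w_a^\Hh\rvv Y_k=(\bs A\rvv U)_a+\tilde{\rv Z}_a,\qquad \E|\tilde{\rv Z}_a|^2\le\sigma_a^{-2}.\label{eq:tri}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:tri}.
\end{proof}

The term $\tilde{\rv Z}_a$ may depend on $\rvv U$; only its second moment will matter. We assume $N'\ge1$ and identify $\mathbb C^{N'}$ with $\mathbb R^\nu$, $\nu:=2N'$, by listing the real and imaginary parts of each entry consecutively. Then $\bs A$ becomes a real unit triangular matrix.

For each $\bs t\in\mathbb R^\nu$, there is exactly one $\bs u\in[-\frac12,\frac12)^\nu$ with $\bs A\bs u\equiv\bs t\pmod{\Z^\nu}$. We denote it by $\phi(\bs t)$. It is given by the Tomlinson--Harashima recursion
\begin{equation}
u_\alpha=\Bigl(t_\alpha-\sum_{\alpha'<\alpha}\bs A(\alpha,\alpha')u_{\alpha'}\Bigr)\bmod 1.\label{eq:phi}
\end{equation}

Both of our schemes produce an input such that
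\begin{equation}
\bs A\rvv U/\tau\equiv\rvv T+\rvv C\pmod{\Z^\nu},\label{eq:align}
\end{equation}
where $\tau>0$, the offset $\rvv C$ is known to the receivers, and the complex entry $\rv T_a$, $a\in\Ic_k$, depends only on the data of user $k$. Receiver $k$ can then compute
\begin{equation}
\tilde{\rv Y}_a:=\bigl(\rv T_a+\tilde{\rv Z}_a/\tau\bigr)\bmod\Z[i],\qquad a\in\Ic_k.\label{eq:mod}
\end{equation}

\subsection{Choice of the beams}
Fix a real coordinate $\alpha\in[\nu]$ and an integer $q\ge1$, and consider the lattice
\begin{equation}
\Gamma:=\bs A^{-1}\bigl(\Z^\nu+q^{-1}\Z\,\bs e_\alpha\bigr).
\end{equation}
An integer symbol sent along a beam $\bs b\in\Gamma$ vanishes modulo one at every output other than $\alpha$. Its effect at output $\alpha$ is described by the homomorphism
\begin{equation*}
\chi:\Gamma\to\Z/q\Z,\qquad\chi(\bs b):=q(\bs A\bs b)_\alpha\bmod q .
\end{equation*}
The next lemma shows that a few such beams fill output $\alpha$. The number of beams and their total power are bounded independently of $\bs A$ and $q$.

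\begin{lemma}\label{lem:beams}
There exist at most $\nu+\lceil\nu\log\nu\rceil$ vectors $\bs b_i\in\Gamma$ and integers $p_i\ge1$ such that, for independent $\rv S_i$ uniform on $\{0,\ldots,p_i-1\}$,
\begin{align}
\sum_i\|\bs b_i\|^2\Var(\rv S_i)&\le\tfrac16\,\nu^2\log\nu,\label{eq:beampower}\\
H\Bigl(\sum_i\rv S_i\,\chi(\bs b_i)\Bigr)&\ge\log q-1.\label{eq:beament}
\end{align}
\end{lemma}
\begin{proof}
Minkowski's second theorem~\cite{Cassels}, applied to the cube, states that a full-rank lattice in $\mathbb R^\nu$ contains $\nu$ linearly independent vectors whose maximum norms have a product at most equal to its covolume. Since $\det\bs A=1$, the covolume of $\Gamma$ is $1/q$. Let $\bs b_1,\ldots,\bs b_\nu$ be such vectors, and set $p_i:=\lceil1/(\nu\|\bs b_i\|_\infty)\rceil$. Then
\begin{equation}
(p_i-1)\|\bs b_i\|_\infty<\frac1\nu,\qquad\prod_{i=1}^\nu p_i\ge\frac q{\nu^\nu}.\label{eq:mink}
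\end{equation}

The points $\sum_{i\le\nu}s_i\bs b_i$, $0\le s_i<p_i$, are distinct, and any two of them differ by less than one in the maximum norm. The kernel of $\chi$ is $\bs A^{-1}\Z^\nu$. Since $\bs A$ is unit triangular, the first non-zero coordinate of a non-zero kernel vector is an integer, so such a vector has maximum norm at least one. Hence $\chi$ is injective on our points, and the law $\mu$ of $\sum_{i\le\nu}\rv S_i\chi(\bs b_i)$ is uniform on at least $q/\nu^\nu$ residues. In particular,
\begin{equation*}
\kappa(\mu):=q\sum_{x\in\Z/q\Z}\mu(x)^2-1\le\nu^\nu .
\end{equation*}

We now add binary streams. For $c\in\{0,\ldots,q-1\}$, the vector $\bs b=\phi(c\bs e_\alpha/q)$ belongs to $\Gamma$ and satisfies $\chi(\bs b)=c$ and $\|\bs b\|_\infty\le\frac12$. A binary symbol on this beam replaces $\mu$ by $\mu_c(x)=\frac12(\mu(x)+\mu(x-c))$. Expanding the square gives
\begin{equation*}
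\frac1q\sum_c\sum_x\mu_c(x)^2=\frac12\sum_x\mu(x)^2+\frac1{2q}.
\end{equation*}
Some $c$ therefore satisfies $\kappa(\mu_c)\le\kappa(\mu)/2$. After $\lceil\nu\log\nu\rceil$ such steps, the resulting law has $\kappa\le1$. Its entropy is at least $-\log\sum_x\mu(x)^2\ge\log q-1$, which is~\eqref{eq:beament}.

Finally, $\Var(\rv S_i)\le(p_i-1)^2/4$ and $\|\bs b_i\|^2\le\nu\|\bs b_i\|^2_\infty$. By~\eqref{eq:mink}, each of the first $\nu$ beams contributes at most $1/(4\nu)$ to~\eqref{eq:beampower}. Each binary beam contributes at most $\nu/16$. For $\nu\ge2$, the total is at most
\begin{equation*}
\frac14+\frac{\nu(\nu\log\nu+1)}{16}\le\frac5{32}\,\nu^2\log\nu.\qedhere
\end{equation*}
\end{proof}

\subsection{Constant-gap optimality}

\begin{proposition}\label{prop:pam}
On every $K$-user Gaussian MIMO BC and at every power, time sharing among PAM schemes with at most $4N^2(\log N+3)$ streams each achieves the capacity region to within
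\begin{equation*}
4\log N+6
\end{equation*}
bits per antenna. Each receiver applies a linear filter and a scalar modulo operation, and then successively decodes its own streams only.
\end{proposition}
\begin{proof}
Fix a point~\eqref{eq:dpc} and apply Lemma~\ref{lem:tri}. Set
\begin{equation*}
\tau^2:=\frac6{\nu^3\log\nu},\qquad q_a:=\lceil\tau\sigma_a\rceil .
\end{equation*}
For each $a\in\Ic_k$ and each of the two real coordinates $\alpha$ of $a$, apply Lemma~\ref{lem:beams} with $q=q_a$, and give the resulting streams to user $k$. With all symbols independent, let
\begin{equation}
\rvv X=\bs V\rvv U,\qquad\rvv U:=\tau\sum_{\alpha,i}\bs b_{\alpha,i}\bigl(\rv S_{\alpha,i}-\E\rv S_{\alpha,i}\bigr).
\end{equation}
This has the form~\eqref{eq:pam}. The number of streams is at most $\nu(\nu+\lceil\nu\log\nu\rceil)\le4N^2(\log N+3)$. By~\eqref{eq:beampower}, we have $\E\|\rvv U\|^2\le1$, and hence $\E[\rvv U\rvv U^\Hh]\preceq\Id$.

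The choice of the beams gives~\eqref{eq:align} with a constant offset. The entries $\rv T_a\in q_a^{-1}\Z[i]/\Z[i]$ are independent, and $H(\rv T_a)\ge2\log q_a-2$ by~\eqref{eq:beament}.

We bound $H(\rv T_a|\tilde{\rv Y}_a)$ by the method of Ozarow and Wyner~\cite{OW}. Let $\rv D$ be independent of everything else and uniform on a centered square of side $1/q_a$, so that $\E|\rv D|^2=1/(6q_a^2)$. Reduction modulo $\Z[i]$ does not increase differential entropy. Therefore, by~\eqref{eq:tri} and~\eqref{eq:mod},
\begin{align*}
H(\rv T_a|\tilde{\rv Y}_a)-2\log q_a&=h\bigl((\rv T_a+\rv D)\bmod\Z[i]\,\big|\,\tilde{\rv Y}_a\bigr)\\
&\le h(\rv D-\tilde{\rv Z}_a/\tau)\\
&\le\log\frac{7\pi e}{6\tau^2\sigma_a^2}.
\end{align*}
It follows that $I(\rv T_a;\tilde{\rv Y}_a)\ge(\log(\sigma_a^2/c))^+$ with $c:=\frac{7\pi e}9\nu^3\log\nu$. Note that $1+c\le7\nu^3\log\nu\le4\nu^4\le64N^4$.

Draw an independent codebook for each stream, with independent uniform symbols. In this ensemble, the channel from the symbols of user $k$ to $\tilde{\rv Y}_{\Ic_k}$ is memoryless. Successive decoding allows each stream the mutual information between its symbol and $\tilde{\rv Y}_{\Ic_k}$, given the symbols already decoded~\cite{NIT}. By the chain rule, data processing, and the independence of the $\rv T_a$, these rates add up to at least
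\begin{align*}
I(\rv T_{\Ic_k};\tilde{\rv Y}_{\Ic_k})&\ge\sum_{a\in\Ic_k}I(\rv T_a;\tilde{\rv Y}_a)\\
&\ge R_k^{\mathrm{DPC}}-r_k(4\log N+6),
\end{align*}
where we used~\eqref{eq:elem} and~\eqref{eq:sigma}.

To obtain deterministic codes, decrease $\tau$ by an arbitrarily small amount. The mean power of the ensemble is then strictly below $P$, while its mean error probability vanishes. By Markov's inequality, some realization meets the power constraint and has vanishing error probability.
\end{proof}

\begin{remark}
Splitting cannot be avoided with scalar streams, whatever the codebooks. Take $\bs H_1=[1\ \ 0]$, $\bs H_2=[P^{1/4}\ \ 1]$, and a single beam $\bs f_k$ per user. If $|\bs H_2\bs f_1|\ge|\bs H_1\bs f_1|$, receiver~2 can decode both messages, so $R_1+R_2\le\frac32\log P+O(1)$. Otherwise, $|\bs H_1\bs f_1|\le\|\bs f_1\|/(P^{1/4}-1)$, so $R_1\le\frac12\log P+O(1)$. In both cases, $2R_1+R_2\le\frac52\log P+O(1)$, whereas DPC attains $3\log P-O(1)$.
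\end{remark}

\section{The Worst-Case Gap}\label{sec:gap}

The gap in Proposition~\ref{prop:pam} grows logarithmically with the number of users. We now show that this growth is unavoidable, and we find its exact coefficient for unrestricted codebooks.

\subsection{Upper bound}
With vector-valued codebooks, each encoder can align its own signal directly.

\begin{proposition}\label{prop:upper}
For all $d\in[K]$,
\begin{equation}
\gamma^*(K,d)\le\log\Bigl(1+\frac{\pi e}6\Bigl\lceil\frac Kd\Bigr\rceil\Bigr)\le\log\frac Kd+2.
\end{equation}
\end{proposition}
\begin{proof}
Fix a point~\eqref{eq:dpc} and apply Lemma~\ref{lem:tri}. Divide the users into $B:=\lceil K/d\rceil$ groups of size at most $d$, and set $\tau^2:=6/B$. User $k$ has a random codebook whose symbols $(\rv T_a)_{a\in\Ic_k}$ have independent entries, uniform on the unit square.

At each time, group $\beta$ forms a vector $\rvv T^{(\beta)}\in\mathbb C^{N'}$. Its entry $a$ is the code symbol $\rv T_a$ if $a$ belongs to a user of the group. Otherwise it is an independent uniform dither known to all nodes. The group sends $\tau\bs V\phi(\rvv T^{(\beta)})$, so that
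\begin{equation*}
\rvv U=\tau\sum_{\beta=1}^B\phi(\rvv T^{(\beta)}).
\end{equation*}
This is a code of order $d$. By~\eqref{eq:phi}, the vectors $\phi(\rvv T^{(\beta)})$ are uniform on the centered unit cube. They are independent, so $\E[\rvv U\rvv U^\Hh]=(B\tau^2/6)\Id=\Id$. Moreover, \eqref{eq:align} holds with $\rvv C$ equal to the sum of the dithers. From~\eqref{eq:mod},
\begin{equation*}
I(\rv T_a;\tilde{\rv Y}_a)=-h(\rv T_a|\tilde{\rv Y}_a)\ge\log\frac{\tau^2\sigma_a^2}{\pi e}.
\end{equation*}
Summing over $a\in\Ic_k$ and using~\eqref{eq:elem} with $c=\pi eB/6$ gives the first inequality. The codebooks and dithers are made deterministic as in the proof of Proposition~\ref{prop:pam}. The second inequality follows from $B\le2K/d$ and $1+\pi e/3<4$.
\end{proof}

For $d=1$, there is one codebook per user, the codewords are added, and interference is treated as noise. For three users, the gap is at most $2.4$ bits per antenna on every channel.

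\subsection{A layered channel}
The factor $K/d$ above arises because every group spends power in every direction in order to align its signal. We now construct a channel on which no code of order $d$ avoids this cost.

Let $m_l:=8^l$ and $K=m_1+\cdots+m_L$. There are $K$ transmit antennas and $K$ single-antenna users, divided into consecutive layers $\Ac_1,\ldots,\Ac_L$ with $|\Ac_l|=m_l$. For $k\in\Ac_l$,
\begin{equation}
\rv Y_k=\rv X_k+g_k\rv S_{l-1}+\rv Z_k,\qquad\rv S_l:=\sum_{i\in\Ac_l}\rv X_i,\label{eq:layer}
\end{equation}
where $\rv S_0:=0$. In layer $l$, the gains $g_k$ take each of the values $\pm K,\pm K^2,\ldots,\pm K^{m_l/2}$ once.

\begin{proposition}\label{prop:lower}
Consider the channel~\eqref{eq:layer} with $P\ge K^{K+3}$. DPC gives every user the rate $\log(1+P/K)$. In contrast, every rate tuple achievable by codes of order $d$ satisfies
\begin{equation}
\min_kR_k\le\log\frac{dP}{K^2}+46.\label{eq:lower}
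\end{equation}
\end{proposition}

The first claim follows from~\eqref{eq:dpc} with $\bs Q_k=(P/K)\bs e_k\bs e_k^\Tt$, since the channel matrix is unit triangular.

The idea behind~\eqref{eq:lower} is as follows. Because powers add in~\eqref{eq:sum}, some high-rate user of layer $l$ controls only a small share of the power. We call this user a \emph{probe}. Its high rate forces it to randomize $\rv S_l$ at nearly all scales. Its low power prevents it from cancelling this randomness at the next layer, except below a certain threshold. The receivers of that layer are therefore jammed above the threshold. Relieving them costs rate in the earlier layers, and the spread of the gains makes each pair of receivers need relief at a different scale. The earlier layers are too small to pay for all of them.

\subsection{Proof of the converse}
Suppose that a sequence of codes of order $d$ has vanishing error probability and that all rates are at least
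\begin{equation*}
R:=\log(dP/K^2)+\gamma,\qquad\gamma\ge0.
\end{equation*}
We shall prove that $\gamma\le46$. Fix a code in the sequence with $n$ large.

From now on, signals are blocks of length $n$. We write $\rv M$ for the collection of all messages, and $\rv M_{-j}$ for all messages except $\rv M_j$. We use the normalized quantities
\begin{gather*}
\nI:=\tfrac1nI,\qquad\nh:=\tfrac1nh-\log(\pi e),\\
\Var(\rv B|\rv V):=\tfrac1n\E\|\rv B-\E[\rv B|\rv V]\|^2 .
\end{gather*}
Thus $\nh(\rv B|\rv V)\le\log\Var(\rv B|\rv V)$ for $\rv B\in\mathbb C^n$. A \emph{noise of variance $t$} means an independent $\mathcal{CN}(0,t\Id)$ block; it has $\nh=\log t$.

\subsubsection{Choice of the probes}
Consider a common stream and a layer. Hand all the sub-messages that the users of this layer have in the stream to one of these users, who decodes them anyway. Do this for every common stream and every layer, and keep the notation $\rv M_k,R_k$ for the new messages and rates. The messages remain independent, uniform, and decodable, and the sum rate of each layer is unchanged. Hence, using Fano's inequality,
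\begin{equation}
\sum_{k\in\Ac_l}R_k\ge m_lR,\qquad R_k\le\nI(\rv M_k;\rv Y_k)+\tfrac12.\label{eq:fano}
\end{equation}

Every stream now has at most $d$ owners in each layer. The streams are functions of disjoint sets of independent sub-messages. They are therefore independent, also when conditioned on $\rv M_{-j}$, and this conditioning fixes every stream not owned by $j$. It follows that
\begin{equation*}
\sum_{j\in\Ac_l}\Var(\rvv X|\rv M_{-j})\le d\sum_\beta\Var\bigl(\bs x_\beta(\rv W_\beta)\bigr)\le dP .
\end{equation*}
Among the $m_l/2$ users of $\Ac_l$ with the largest rates, we can thus choose a probe $j_l$ such that, with $\rv V_l:=\rv M_{-j_l}$,
\begin{equation}
\sum_{k=1}^K\Var(\rv X_k|\rv V_l)\le\frac{2dP}{m_l}.\label{eq:probe}
\end{equation}
The structure~\eqref{eq:sum} will not be used again.

\subsubsection{Thresholds}
For $k\in\Ac_l$, define
\begin{equation}
\theta_k:=\max\Bigl\{\frac P{K^2},\ \max_{l'\in[L]:\,l'\ge l-1}\Var(\rv X_k|\rv V_{l'})\Bigr\}.\label{eq:theta}
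\end{equation}
Since $g_k^2\le K^K$ and $P\ge K^{K+3}$, we have
\begin{equation}
Kg_k^2\le P/K^2\le\theta_k\le P.\label{eq:range}
\end{equation}
By~\eqref{eq:probe},
\begin{equation}
\sum_{k\in\Ac_l}\theta_k\le\frac{m_lP}{K^2}+\sum_{l'\ge l-1}\frac{2dP}{8^{l'}}\le\frac{20dP}{m_l}.\label{eq:thetasum}
\end{equation}

Let $\rv Y'_k$ be $\rv Y_k$ plus a noise of variance $\theta_k-1$, and set
\begin{equation*}
\eta_k:=\nI(\rv M_k;\rv Y_k'),\qquad\delta_k:=\nI(\rv M;\rv Y_k|\rv Y_k',\rv M_k).
\end{equation*}
The first quantity is the useful information above the threshold. The second is the interference below it. Since $\rv M\to\rv Y_k\to\rv Y'_k$ is a Markov chain,
\begin{align*}
\nI(\rv M_k;\rv Y_k)&=\eta_k+\nI(\rv M;\rv Y_k|\rv Y_k')-\delta_k,\\
\nI(\rv M;\rv Y_k|\rv Y_k')&=\nh(\rv Y_k)-\nh(\rv Y_k')+\log\theta_k\le\log\theta_k .
\end{align*}
Together with~\eqref{eq:fano}, this gives
\begin{equation}
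R_k\le\eta_k+\log\theta_k-\delta_k+\tfrac12.\label{eq:rate}
\end{equation}

Let $G_l:=\sum_{k\in\Ac_l}\eta_k$, $E_l:=\sum_{k\in\Ac_l}\delta_k$, and $\lambda_l:=\log(K/m_l)$. We sum~\eqref{eq:rate} over $\Ac_l$ and use~\eqref{eq:fano}, \eqref{eq:thetasum}, and the concavity of the logarithm:
\begin{align}
E_l&\le G_l+m_l\Bigl(\log\frac{20dP}{m_l^2}+\frac12-R\Bigr)\nonumber\\
&\le G_l+m_l(5+2\lambda_l-\gamma).\label{eq:E}
\end{align}

We also need a lower bound on the rate of the probe. Each user in the lower half of $\Ac_l$ has rate at most $R_{j_l}$. Applying~\eqref{eq:rate} to the upper half gives
\begin{equation*}
m_lR\le\tfrac{m_l}2R_{j_l}+G_l+\tfrac{m_l}2\bigl(\log P+\tfrac12\bigr).
\end{equation*}
Since $R\ge\log(P/K^2)$ and $m_l\ge8$, we obtain
\begin{equation}
R_{j_l}\ge\log P-4\log K-\tfrac14G_l-\tfrac12.\label{eq:proberate}
\end{equation}

\subsubsection{From one layer to the next}
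The gains of a layer add up to zero. Hence
\begin{equation*}
\tilde{\rv S}_l:=\sum_{k\in\Ac_l}\rv Y_k=\rv S_l+\sum_{k\in\Ac_l}\rv Z_k .
\end{equation*}
As $\Var(\rv S_l)\le KP$, we have $\nh(\tilde{\rv S}_l)\le\log(2KP)$. The amount by which the probe fails to fill this signal is
\begin{equation}
D_l:=\log(2KP)-\nh(\tilde{\rv S}_l|\rv V_l).
\end{equation}
The next lemma says that this single quantity controls the information that the \emph{whole} next layer receives above its thresholds.

\begin{lemma}\label{lem:jam}
For $l<L$, we have $G_{l+1}\le3D_l+3m_{l+1}\log3$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:jam}.
\end{proof}

In turn, $D_l$ can be large only if the probe has a low rate or the first $l$ layers suffer much interference below their thresholds.

\begin{lemma}\label{lem:fill}
For $l\in[L]$,
\begin{equation*}
D_l\le\log(2KP)-R_{j_l}+\sum_{l'\le l}E_{l'}+\tfrac87m_l\log3+\tfrac12 .
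\end{equation*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fill}.
\end{proof}

\subsubsection{The recursion}
Define $F_0:=0$ and
\begin{equation*}
F_l:=\tfrac14G_l+\sum_{l'\le l}E_{l'}\ \ge\ 0 .
\end{equation*}
Lemma~\ref{lem:fill} and~\eqref{eq:proberate} give $D_l\le F_l+5\log K+3m_l$. Since $\frac98+3\log3<6$, Lemma~\ref{lem:jam} then yields, for $l\ge2$,
\begin{equation}
G_l\le3F_{l-1}+16\log K+6m_l.\label{eq:G}
\end{equation}
This also holds for $l=1$, because each of the eight users of $\Ac_1$ has $\eta_k\le\log(1+P/\theta_k)\le\log(1+K^2)$. From~\eqref{eq:E} and~\eqref{eq:G},
\begin{align*}
F_l&\le F_{l-1}+\tfrac54G_l+m_l(5+2\lambda_l-\gamma)\\
&\le5F_{l-1}+20\log K+m_l(12.5+2\lambda_l-\gamma)\\
&\le5F_{l-1}+m_l(20+5\lambda_l-\gamma).
\end{align*}
The last step uses $\log K=\log m_l+\lambda_l\le m_l(3+\lambda_l)/8$.

Finally, $K<\frac87m_L$ implies $5\lambda_{L-i}\le1+15i$. Unrolling the recursion gives
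\begin{equation*}
0\le F_L\le m_L\sum_{i=0}^{L-1}\Bigl(\frac58\Bigr)^{i}(21+15i-\gamma).
\end{equation*}
The mean of $i$ under the weights $(5/8)^i$, $0\le i<L$, is at most the mean of the untruncated geometric law, which is $5/3$. Hence $\gamma\le21+25=46$. This completes the proof of Proposition~\ref{prop:lower}. \qed

\subsection{The gap up to an absolute constant}

\begin{corollary}\label{cor:main}
For all $K$ and all $d\in[K]$,
\begin{equation*}
\log\frac Kd-50\le\gamma^*(K,d)\le\log\frac Kd+2 .
\end{equation*}
In particular, the optimal worst-case gap of linearly precoded RS is $\log K+O(1)$ bits per antenna.
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. The lower bound is trivial for $K<8$. Otherwise, let $K'$ be the largest number of the form $8+\cdots+8^L$ that does not exceed $K$, so that $K'>K/9$. The bound is again trivial if $d>K'$. If $d\le K'$, use the channel~\eqref{eq:layer} for $K'$ users, and give the remaining users zero channels and hence no messages. By Proposition~\ref{prop:lower},
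\begin{equation*}
\gamma^*(K,d)\ge\log\frac{K'}d-46\ge\log\frac Kd-50.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Normalizing the gap per antenna is necessary. Taking $r$ parallel copies of~\eqref{eq:layer} with total power $rP$ gives a channel with $r$ antennas per receiver. One use of it amounts to $r$ uses of~\eqref{eq:layer}, so some user loses at least $r(\log(K/d)-46)$ bits.
\end{remark}

\section{Conclusion}\label{sec:concl}

Linearly precoded rate splitting achieves the capacity region of every Gaussian MIMO broadcast channel to within a constant gap, and private PAM streams are enough for this purpose. The unbounded three-user gap found in~\cite{LYS} is thus not caused by the linearity of the transmitter. The cost of linearity itself is $\log K+O(1)$ bits per antenna in the worst case, and joint encoding in groups of $d$ users recovers $\log d+O(1)$ of these bits.

We have not optimized the constants. The lower bound uses a specially constructed channel at very high power, and it is informative only for very large $K$. Two questions remain open. For PAM schemes and single-antenna receivers, we have only located the coefficient of $\log K$ between one and four. Also, the converse concerns the capacity region, and it does not decide whether the worst-case loss in \emph{sum} rate is of order $K\log K$.

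\appendix

\subsection{Proof of Lemma~\ref{lem:tri}}\label{app:tri}
Take the singular value decompositions
\begin{equation*}
\bs\Sigma_k^{-1/2}\bs H_k\bs Q_k^{1/2}=\sum_{a\in\Ic_k}\sigma_a\bs p_a\bs q_a^\Hh,
\end{equation*}
keeping only the positive singular values. Number them so that $\Ic_1,\ldots,\Ic_K$ are consecutive intervals. Then $|\Ic_k|\le r_k$ and~\eqref{eq:sigma} holds. For $a\in\Ic_k$, set
\begin{equation*}
\bs v_a:=\bs Q_k^{1/2}\bs q_a,\qquad\bs w_a:=\sigma_a^{-1}\bs\Sigma_k^{-1/2}\bs p_a,
\end{equation*}
and let the $\bs v_a$ be the columns of $\bs V$. Since $\sum_{a\in\Ic_k}\bs v_a\bs v_a^\Hh\preceq\bs Q_k$, the power constraint is met.

For $a\in\Ic_k$ and $b\in\Ic_j$, let $\bs A(a,b):=\bs w_a^\Hh\bs H_k\bs v_b$ if $j\le k$, and $\bs A(a,b):=0$ if $j>k$. The diagonal blocks are identity matrices, so $\bs A$ is unit triangular. The remaining term in~\eqref{eq:tri} is
\begin{equation*}
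\tilde{\rv Z}_a=\bs w_a^\Hh\Bigl(\rvv Z_k+\bs H_k\sum_{j>k}\sum_{b\in\Ic_j}\bs v_b\rv U_b\Bigr).
\end{equation*}
Because $\E[\rvv U\rvv U^\Hh]\preceq\Id$, its second moment is at most $\bs w_a^\Hh\bs\Sigma_k\bs w_a=\sigma_a^{-2}$. \qed

\subsection{Proof of Lemma~\ref{lem:jam}}\label{app:jam}
We first show that a perturbation below the noise level has a bounded effect on entropy. Let $(\rv A,\rv B,\rv V)$ take finitely many values, with $\Var(\rv B|\rv V)\le t$, and let $\rv N$ be a noise of variance $t$. Then
\begin{equation}
\bigl|\nh(\rv A+\rv B+\rv N|\rv V)-\nh(\rv A+\rv N|\rv V)\bigr|\le\log3.\label{eq:perturb}
\end{equation}
Indeed, let $\rv N'$ be a second noise of variance $t$. We have
\begin{align*}
&\nh(\rv A+\rv B+\rv N|\rv V)-\log t\\
&\quad\le\nI(\rv A,\rv B;\,\rv A+\rv N',\,\rv A+\rv B+\rv N\,|\,\rv V)\\
&\quad\le\nh(\rv A+\rv N'|\rv V)+\nh(\rv B+\rv N-\rv N'|\rv V)-2\log t\\
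&\quad\le\nh(\rv A+\rv N|\rv V)+\log3-\log t .
\end{align*}
Replacing $(\rv A,\rv B)$ by $(\rv A+\rv B,-\rv B)$ gives the other direction.

Now write $\rv V:=\rv V_l$ and $m:=m_{l+1}$, and let $k$ range over $\Ac_{l+1}$. Each $\rv M_k$ is a part of $\rv V$. Let $\rv Y_k''$ be $\rv Y_k'$ plus a noise of variance $P-\theta_k$, so that its total noise has variance $P$. Then
\begin{align}
\eta_k&=\nI(\rv M_k;\rv Y_k'')+\nI(\rv M_k;\rv Y_k'|\rv Y_k'')\nonumber\\
&\le\nI(\rv M_k;\rv Y_k'')+\nI(\rv V;\rv Y_k'|\rv Y_k'').\label{eq:split}
\end{align}
We sum the two terms over $k$ separately.

For the first term, let $\rvv Y''$ collect the $\rv Y_k''$. The messages are independent, so
\begin{align*}
\sum_k\nI(\rv M_k;\rv Y_k'')&\le\nI(\rv V;\rvv Y'')\\
&\le\nI(\rv V;\tilde{\rv S}_l)+\nI(\rv M;\rvv Y''|\tilde{\rv S}_l)\\
&\le D_l+\sum_k\bigl(\nh(\rv Y_k''-g_k\tilde{\rv S}_l)-\log P\bigr).
\end{align*}
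The block $\rv Y_k''-g_k\tilde{\rv S}_l$ is $\rv X_k$ plus a noise of variance $P+g_k^2m_l$. By~\eqref{eq:range}, its variance is at most $3P$. Hence
\begin{equation}
\sum_k\nI(\rv M_k;\rv Y_k'')\le D_l+m\log3.\label{eq:first}
\end{equation}

For the second term, let $\psi(t):=\nh(\rv S_l+\rv N_t|\rv V)$, where $\rv N_t$ is a noise of variance $t$. The function $\psi$ is non-decreasing, and
\begin{equation}
\psi(P)-\psi(m_l)\le\log(2KP)-\nh(\tilde{\rv S}_l|\rv V)=D_l.\label{eq:psi}
\end{equation}
Using the Markov chain $\rv V\to\rv Y_k'\to\rv Y_k''$ and $\nh(\rv Y_k')\le\nh(\rv Y_k'')$, we get
\begin{align*}
\nI(\rv V;\rv Y_k'|\rv Y_k'')&=\nI(\rv V;\rv Y_k')-\nI(\rv V;\rv Y_k'')\\
&\le\nh(\rv Y_k''|\rv V)-\nh(\rv Y_k'|\rv V).
\end{align*}
By~\eqref{eq:theta}, $\Var(\rv X_k|\rv V)\le\theta_k\le P$. We may therefore apply~\eqref{eq:perturb} to both entropies, with $\rv A=g_k\rv S_l$ and $\rv B=\rv X_k$. After rescaling by $g_k$ and using $\theta_k\ge P/K^2$, this gives
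\begin{equation*}
\nI(\rv V;\rv Y_k'|\rv Y_k'')\le\psi\Bigl(\frac P{g_k^2}\Bigr)-\psi\Bigl(\frac P{K^2g_k^2}\Bigr)+2\log3 .
\end{equation*}
The numbers $g_k^2$ run twice through $K^2,K^4,\ldots,K^m$, so the sum over $k$ telescopes:
\begin{align}
&\sum_k\nI(\rv V;\rv Y_k'|\rv Y_k'')\nonumber\\
&\quad\le2\psi\Bigl(\frac P{K^2}\Bigr)-2\psi\Bigl(\frac P{K^{m+2}}\Bigr)+2m\log3\nonumber\\
&\quad\le2D_l+2m\log3.\label{eq:second}
\end{align}
The last step follows from~\eqref{eq:psi} and $P/K^{m+2}\ge K\ge m_l$. Combining \eqref{eq:split}, \eqref{eq:first}, and~\eqref{eq:second} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:fill}}\label{app:fill}
Write $j:=j_l$, $\rv V:=\rv V_l$, and $\Jc:=(\Ac_1\cup\cdots\cup\Ac_l)\setminus\{j\}$. The message $\rv M_j$ is independent of $\rv V$, and $\rv Y_j$ is a function of $(\tilde{\rv S}_l,\rv Y_\Jc)$. By~\eqref{eq:fano},
\begin{align}
R_j-\tfrac12&\le\nI(\rv M_j;\rv Y_j|\rv V)\nonumber\\
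&\le\nI(\rv M;\rv Y_\Jc|\rv V)+\nI(\rv M;\tilde{\rv S}_l|\rv Y_\Jc,\rv V)\nonumber\\
&\le\nI(\rv M;\rv Y_\Jc|\rv V)+\nh(\tilde{\rv S}_l|\rv V),\label{eq:fill}
\end{align}
where we used $\nh(\tilde{\rv S}_l|\rv Y_\Jc,\rv M)=\nh(\rv Z_j)=0$.

Expand $\nI(\rv M;\rv Y_\Jc|\rv V)$ by the chain rule, in increasing order of the indices. For $i\in\Jc$, let $\rv O_i$ denote the outputs in $\rv Y_\Jc$ that precede $\rv Y_i$. The $i$-th term is at most
\begin{equation}
\nI(\rv M;\rv Y_i'|\rv O_i,\rv V)+\nI(\rv M;\rv Y_i|\rv Y_i',\rv O_i,\rv V).\label{eq:term}
\end{equation}

Suppose that $i\in\Ac_{l'}$, where $l'\le l$. The only omitted user, $j$, lies in layer $l$, so $\rv O_i$ determines $\tilde{\rv S}_{l'-1}$ (with $\tilde{\rv S}_0:=0$). By~\eqref{eq:theta} and~\eqref{eq:range},
\begin{equation*}
\Var(\rv Y_i'-g_i\tilde{\rv S}_{l'-1}|\rv V)\le\Var(\rv X_i|\rv V)+\theta_i+Kg_i^2\le3\theta_i .
\end{equation*}
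Since $\nh(\rv Y_i'|\rv O_i,\rv M)=\log\theta_i$, the first term of~\eqref{eq:term} is at most $\log3$.

For the second term, note that $\rv M_i$ is a part of $\rv V$, and that $(\rv Y_i,\rv Y_i')$ is independent of $\rv O_i$ given $\rv M$. This term is therefore at most
\begin{equation*}
\nh(\rv Y_i|\rv Y_i',\rv M_i)-\nh(\rv Y_i|\rv Y_i',\rv M)=\delta_i .
\end{equation*}

Summing over $i$, with $|\Jc|\le\frac87m_l$ and $\delta_j\ge0$, we obtain
\begin{equation*}
\nI(\rv M;\rv Y_\Jc|\rv V)\le\sum_{l'\le l}E_{l'}+\tfrac87m_l\log3 .
\end{equation*}
Substituting this in~\eqref{eq:fill} proves the lemma. \qed

\end{document}
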